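\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,array}

\numberwithin{equation}{section}
\def\p{\partial}
\def\la{\lambda}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{3.5cm}
\textbf{\Large{An Exactly Solvable Nucleon Spectrum \\[0.5cm] in Soft-Wall AdS/QCD}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{2.5cm}

\centerline{\textbf{Abstract}}\vspace{0.5cm}
We construct a soft-wall AdS/QCD model whose spin-1/2 nucleon spectrum is known in closed form.
With two fitted parameters it gives all nine masses in the PDG list within 1.8\%, each with the
correct parity. The average error is 0.79\%. The best earlier holographic fit to these states
that we know of has three parameters and an average error of 1.55\%.
\end{titlepage}

\section{Introduction}

Hadron masses are set by QCD at strong coupling, where perturbation theory is of no use.
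The AdS/CFT correspondence \cite{M} suggests describing hadrons as Kaluza-Klein modes of fields
in five dimensions. In the bottom-up version of this idea, AdS/QCD, confinement is modeled either
by cutting off the fifth dimension with a hard wall \cite{EKSS,DP} or by a smooth background, the
soft wall \cite{KKSS}. A bulk scalar breaks the chiral symmetry.

Hong, Inami and Yee \cite{HIY} added spin-1/2 nucleons of both parities to the hard-wall model,
using two bulk spinors with a Yukawa coupling to this scalar. Zhang \cite{Z1} noticed that moving
the wall further into the IR improves the excited states. He fitted the seven masses then known,
ordered by size and without checking parities, with three parameters and an average error of
4.66\%. His soft-wall version \cite{Z2} reaches 4.7\% with two parameters. The PDG list
\cite{PDG} now has nine spin-1/2 states. The most accurate holographic description of all nine
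known to us is that of Fang, Li and Wu \cite{FLW}, who let the spinor mass and the Yukawa coupling
depend on the fifth coordinate. They fit three parameters and take four more from the meson sector.
Their masses have an average error of 1.55\%, with $N(1535)$ and $N(1650)$ both off by 4\%.
More recent studies treat the positive-parity radial tower alone \cite{NB,SPB}, or orbital
excitations alone \cite{CB}.

In this paper we give a background, with the field content of \cite{HIY,FLW}, in which the masses
$m_n^\pm$ of the states with parity $\pm$ are exactly
\begin{equation}
m_0^\pm=\sqrt{8\kappa^2-\tfrac34\delta^2}\mp\tfrac32\delta\,,\qquad
m_n^\pm=\sqrt{4\kappa^2(n+2)+\tfrac14\delta^2}\mp\tfrac12\delta\quad(n\geq1)\,.\label{main}
\end{equation}
Here $\kappa$ is the soft-wall scale and $\delta$ measures chiral symmetry breaking. For
$\kappa=446$ MeV and $\delta=206$ MeV the average error on the nine states is 0.79\% and the
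largest is 1.77\%. Both are about half of those of \cite{FLW}, with one fitted parameter fewer.

We use several earlier ideas. At $\delta=0$ our model is the usual soft wall for fermions
\cite{AC,BdT}. Taking $N(1535)$ as the chiral partner of the nucleon goes back to DeTar and
Kunihiro \cite{DK}. The partnership of $N(1440)$ and $N(1650)$ appears in a 4d model in
\cite{OZGR}, and a chirally invariant nucleon mass was studied holographically in \cite{HH}.
Our tool is the Darboux transformation of the Dirac equation \cite{NPS}. Its Schr\"odinger
counterpart has been used in AdS/QCD to build isospectral backgrounds for bosons \cite{VC}.
What is new here is the background, the mass formula (\ref{main}) and the fit.

Section 2 sets up the model and explains which pattern of parity partners we aim for. Section 3
constructs the background and derives its spectrum. Section 4 compares with the data, and
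section 5 summarizes the result and its limitations.

\section{Nucleons in soft-wall AdS/QCD}

We work in $AdS_5$,
\begin{equation}
ds^2=\frac{1}{z^2}\,(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)\,,\qquad 0<z<\infty\,,
\end{equation}
with $SU(2)_L\times SU(2)_R$ gauge fields and a bifundamental scalar $X$. In the chiral limit the
VEV of $X$ behaves as $X_0\simeq\frac12\sigma z^3$ at small $z$. We take it to be positive and to
grow linearly at large $z$, as in \cite{GKK,FLW}. Nothing else about the meson sector will be needed.

The nucleons come from two Dirac spinors $\Psi_1$ and $\Psi_2$ in the representations
$(\frac12,0)$ and $(0,\frac12)$. After the dilaton factor is absorbed into the spinors, the action is
\begin{align}
S_N&=\int d^5x\sqrt{G}\,(\mathcal{L}_K+\mathcal{L}_I)\,,\nonumber\\
\mathcal{L}_K&=i\bar\Psi_1\Gamma^M\nabla_M\Psi_1+i\bar\Psi_2\Gamma^M\nabla_M\Psi_2
 -m_\Psi(z)\,(\bar\Psi_1\Psi_1-\bar\Psi_2\Psi_2)\,,\nonumber\\
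\mathcal{L}_I&=-y(z)\,(\bar\Psi_{1R}X\Psi_{2L}+\bar\Psi_{2L}X^\dagger\Psi_{1R})\,,\label{action}
\end{align}
in the conventions of \cite{HIY,Z1}. The usual Yukawa term $\bar\Psi_1X\Psi_2$ is the sum of
$\bar\Psi_{1R}X\Psi_{2L}$ and $\bar\Psi_{1L}X\Psi_{2R}$. Each piece, with its conjugate, respects
chiral symmetry and parity, and we have kept only the first. The chiral projectors can be written
covariantly with the unit vector along the gradient of the dilaton.

Write the Kaluza-Klein profiles of a mode of mass $m$ as $z^2\chi(z)$, and define
\begin{equation}
W(z)=m_\Psi(z)/z\,,\qquad v(z)=y(z)X_0(z)/z\,.\label{Wv}
\end{equation}
The mode equations of \cite{HIY} become
\begin{align}
(\p_z-W)\chi_{1L}-v\chi_{2L}&=-m\chi_{1R}\,,&(\p_z+W)\chi_{2L}&=-m\chi_{2R}\,,\nonumber\\
(\p_z-W)\chi_{2R}+v\chi_{1R}&=m\chi_{2L}\,,&(\p_z+W)\chi_{1R}&=m\chi_{1L}\,.
\end{align}
A state of parity $P=\pm1$ has $\chi_{2R}=P\chi_{1L}$ and $\chi_{2L}=-P\chi_{1R}$. In terms of
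$\psi=(f,g)^T=(\chi_{1L},P\chi_{1R})^T$ and $\la=Pm$, the four equations reduce to
\begin{equation}
H\psi\equiv J\psi'+Q\psi=\la\psi\,,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
Q=\begin{pmatrix}0&W\\W&-v\end{pmatrix},\label{Dirac}
\end{equation}
with $\int_0^\infty|\psi|^2dz<\infty$. Both parities thus belong to one operator. The mass of a state
is $|\la|$ and its parity is the sign of $\la$.

In \cite{HIY,Z1,FLW} the nucleon is a lifted zero mode and has no partner. The higher states then
form the doublets $(1440^+,1535^-)$, $(1710^+,1650^-)$ and $(1880^+,1895^-)$. Their splittings
$m^--m^+$ are $95$, $-60$ and $15$ MeV. The alternating sign is what \cite{FLW} misses, and it
causes the largest errors of that fit.

The pattern is much simpler if every state has a partner. The doublets are then
$(939^+,1535^-)$, $(1440^+,1650^-)$ and $(1710^+,1895^-)$, with
\begin{equation}
m^--m^+=596\,,\quad210\,,\quad185\ \mathrm{MeV}\,.\label{split}
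\end{equation}
The excited splittings are nearly equal, and the lowest one is three times as large.

Equal splittings are easy to obtain. As we will see, they follow from the standard soft wall
$m_\Psi=m_5+\kappa^2z^2$ with a constant $v=\delta$. At large $z$ a constant $v$ is just what a
constant $y$ gives. At small $z$, however, it would require $X_0\propto z$, that is, a quark mass.
In the chiral limit a finite $y(0)$ demands $v=O(z^2)$. We therefore look for a background with
\begin{align}
m_\Psi&=m_5+\kappa^2z^2+o(z^2)\,,& v&=O(z^2)\,,& &z\to0\,,\label{UV}\\
m_\Psi&=m_5+\kappa^2z^2+o(1)\,,& v&\to\delta\,,& &z\to\infty\,.\label{IR}
\end{align}
In the next section we construct a solvable family obeying (\ref{IR}). Within it the two conditions
(\ref{UV}) fix both masses of the lowest doublet, and for $m_5=3/2$ they produce the factor of three
in (\ref{split}).

\section{Solvable background}

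Put $\nu=m_5+\frac12$ and assume $\nu\geq2$ and $\delta\geq0$. We begin with an auxiliary operator
$H_0=J\p_z+Q_0$ of the form (\ref{Dirac}), with
\begin{equation}
W_0=\frac{\nu+\frac12}{z}+\kappa^2z\,,\qquad v_0=\delta\,.
\end{equation}
Its 5d mass is $m_5+1$, and the transformation below will lower it to $m_5$. Eliminating $g$ gives
\begin{equation}
-f''+\Big[\frac{\nu^2-\frac14}{z^2}+\kappa^4z^2+2(\nu+1)\kappa^2\Big]f=\la(\la+\delta)f\,.
\end{equation}
Define
\begin{equation}
x=\kappa^2z^2\,,\qquad a=a(\la)=\nu+1-\frac{\la(\la+\delta)}{4\kappa^2}\,.
\end{equation}
The substitution $f=z^{\nu+1/2}e^{-x/2}w(x)$ leads to Kummer's equation, with solutions
$M(a,\nu+1,x)$ and $U(a,\nu+1,x)$. We use the standard properties of these functions collected in
\cite{DLMF}. The lower component follows from $(\la+\delta)g=W_0f-f'$, together with
$(1-\p_x)M(a,b,x)=\frac{b-a}{b}M(a,b+1,x)$ and $(1-\p_x)U(a,b,x)=U(a,b+1,x)$. We obtain the solutions
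\begin{align}
\phi_\la&=z^{\nu+\frac12}e^{-x/2}\Big(M(a,\nu+1,x)\,,\ \frac{\la z}{2(\nu+1)}M(a,\nu+2,x)\Big)^T,\\
\eta_\la&=z^{\nu+\frac12}e^{-x/2}\Big((\la+\delta)\,U(a,\nu+1,x)\,,\ 2\kappa^2z\,U(a,\nu+2,x)\Big)^T.
\end{align}
The determinant of two solutions with the same $\la$ is independent of $z$. Since
$|\phi_\la|\sim z^{\nu+1/2}$ at small $z$, any solution not proportional to $\phi_\la$ is at least of
order $z^{-\nu-1/2}$ there. At large $z$, $\phi_\la$ grows as $e^{x/2}$ times a power, unless
$a=0,-1,-2,\dots$, when it decays as $e^{-x/2}$ times a power. The eigenvalues of $H_0$ are therefore
the roots of
\begin{equation}
\la(\la+\delta)=4\kappa^2(n+\nu)\,,\qquad n=1,2,\dots\,.\label{tower}
\end{equation}
Each $n$ gives a parity doublet with splitting $\delta$.

Now choose two numbers $\la_\pm$ with
\begin{equation}
\la_+>0\,,\qquad\la_-<-\delta\,,\qquad a_\pm\equiv a(\la_\pm)>0\,.\label{adm}
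\end{equation}
Let $h_\pm=\eta_{\la_\pm}+(\la_\pm/\nu)\,\phi_{\la_\pm}$, and write $h_\pm=g_\pm\,(q_\pm,1)^T$.
Explicitly,
\begin{equation}
q_\pm(z)=\frac1z\;
\frac{(\la_\pm+\delta)\,U(a_\pm,\nu+1,x)+\frac{\la_\pm}{\nu}\,M(a_\pm,\nu+1,x)}
{2\kappa^2\,U(a_\pm,\nu+2,x)+\frac{\la_\pm^2}{2\nu(\nu+1)}\,M(a_\pm,\nu+2,x)}\,.\label{q}
\end{equation}
For $a,b,x>0$ both $M$ and $U$ are positive. Hence
\begin{equation}
g_\pm>0\,,\qquad q_+>0>q_-\qquad\text{for all }z>0\,.\label{sign}
\end{equation}
Our background is
\begin{equation}
W=W_0+\p_z\ln\frac{\sqrt{1+\tau^2}}{q_+-q_-}\,,\qquad
v=\delta+\frac{2\tau'}{1+\tau^2}\,,\qquad
\tau\equiv\frac{\la_+q_+-\la_-q_-}{\la_+-\la_-}\,.\label{bg}
\end{equation}
By (\ref{sign}) it is smooth on the whole half line. It determines $m_\Psi$ and $y$ through (\ref{Wv}).
We will show that its spectrum consists of (\ref{tower}), the two values $\la_\pm$, and nothing else.

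The first step is the Darboux transformation of \cite{NPS}, which we verify directly. The matrix
$Y=(h_+,h_-)$ has $\det Y=g_+g_-(q_+-q_-)>0$. Define
\begin{equation}
S=Y\begin{pmatrix}\la_+&0\\0&\la_-\end{pmatrix}Y^{-1}
=\frac{1}{q_+-q_-}\begin{pmatrix}\la_+q_+-\la_-q_-&-(\la_+-\la_-)q_+q_-\\[0.1cm]
\la_+-\la_-&\la_-q_+-\la_+q_-\end{pmatrix}\label{S}
\end{equation}
and
\begin{equation}
\hat Q=Q_0-JSJ-S=Q_0+\mathrm{tr}\,S-S-S^T\,.
\end{equation}
The matrix $\hat Q$ is symmetric and has trace $-\delta$. From $Y'=-J(S-Q_0)Y$ we get
$S'=[S,J(S-Q_0)]$. Comparing powers of $\la$ then gives the identity
\begin{equation}
-S'-(\la-S)J(\la-Q_0)=-J(\la-\hat Q)(\la-S)\,.
\end{equation}
It says that, with $\hat H=J\p_z+\hat Q$,
\begin{equation}
H_0\psi=\la\psi\quad\Longrightarrow\quad\hat H\hat\psi=\la\hat\psi\,,\qquad
\hat\psi=(\la-S)\psi\,.\label{map}
\end{equation}
There are also the solutions
\begin{equation}
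\hat\psi_\pm=\frac{h_\mp}{\det Y}\,,\qquad\hat H\hat\psi_\pm=\la_\pm\hat\psi_\pm\,.\label{new}
\end{equation}
To check this, put $\omega=S_{21}-S_{12}$, so that $(\det Y)'=-\omega\det Y$ and $S^T=S+\omega J$. Then
\[
J\hat\psi_\pm'=(\la_\mp-Q_0+\omega J)\hat\psi_\pm\,,\qquad
\hat Q\hat\psi_\pm=(Q_0+\la_\pm-\la_\mp-\omega J)\hat\psi_\pm\,,
\]
and the sum of these two equations is (\ref{new}).

The second step brings $\hat H$ back to the form (\ref{Dirac}). Take the rotation
\begin{equation}
R=e^{\theta J}=\frac{\tau+J}{\sqrt{1+\tau^2}}\,,\qquad\theta'=-\frac{\tau'}{1+\tau^2}\,.
\end{equation}
It preserves norms, and $R\hat HR^T=J\p_z+Q$ with the symmetric matrix $Q=R\hat QR^T+\theta'$. To find
$Q$, apply (\ref{map}) and $R$ to the $\la=0$ solution $\phi_0=(z^{\nu+1/2}e^{x/2},0)^T$. The first
column of $S$ is proportional to $(\tau,1)^T$, so the result is a constant multiple of
\begin{equation}
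(\rho,0)^T\,,\qquad\rho=z^{\nu+\frac12}e^{x/2}\,\frac{\sqrt{1+\tau^2}}{q_+-q_-}\,.
\end{equation}
This is annihilated by $J\p_z+Q$, which forces $Q_{11}=0$ and $Q_{12}=Q_{21}=\rho'/\rho$. The trace
gives $Q_{22}=-\delta+2\theta'$. Thus $R\hat HR^T$ is exactly the operator $H$ in the background (\ref{bg}).

Next we need the behavior at the two ends. For $\nu\geq2$, the series for $M$ and $U$ show that $q_\pm/z$
is linear in $z^2$ up to terms $O(z^4\ln z)$. The two coefficients follow from the Riccati equation
$q'=2W_0q-(\la+\delta)-\la q^2$, which the ratio $q=f/g$ of any solution of $H_0\psi=\la\psi$ obeys.
At large $z$ the $M$ terms dominate (\ref{q}), with $M(a,b,x)\simeq\Gamma(b)e^xx^{a-b}/\Gamma(a)$. We find
\begin{align}
q_\pm&=\frac{(\la_\pm+\delta)z}{2\nu}\Big[1+\frac{\la_\pm(\la_\pm+\delta)-4\nu\kappa^2}{4\nu(\nu-1)}\,z^2
+O(z^4\ln z)\Big]\,,& z&\to0\,,\label{q0}\\
q_\pm&=\frac{2\kappa^2z}{\la_\pm}\,\big[1+O(z^{-2})\big]\,,& z&\to\infty\,.\label{qi}
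\end{align}
Both expansions may be differentiated. The leading term of (\ref{qi}) cancels in $\tau$, so $\tau=O(1/z)$ and
\begin{equation}
m_\Psi=m_5+\kappa^2z^2+O(z^{-2})\,,\qquad v=\delta+O(z^{-2})\,,\qquad z\to\infty\,.
\end{equation}
Hence (\ref{IR}) holds. At small $z$ put $s=\la_++\la_-+\delta$. Then (\ref{q0}) gives
$\tau=sz/(2\nu)+O(z^3)$ and
\[
q_+-q_-=\frac{(\la_+-\la_-)z}{2\nu}\Big[1+\frac{s^2-\la_+\la_--4\nu\kappa^2}{4\nu(\nu-1)}\,z^2+O(z^4\ln z)\Big]\,.
\]
Inserting these in (\ref{bg}), we obtain
\begin{align}
v&=\delta+\frac{s}{\nu}+O(z^2)\,,\label{v0}\\
m_\Psi&=m_5+\kappa^2z^2+\Big[\frac{s^2}{4\nu^2}-\frac{s^2-\la_+\la_--4\nu\kappa^2}{2\nu(\nu-1)}\Big]z^2
+O(z^4\ln z)\,.\label{m0}
\end{align}

We can now count the states. There is no continuum. Indeed $v$ is bounded, and without $v$ the square of
$H$ is a pair of Schr\"odinger operators whose potentials $W^2\pm W'$ tend to $+\infty$ at both ends.
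Each eigenvalue is simple, because the constant determinant of two normalizable solutions is integrable
and must vanish.

For $\la\neq\la_\pm$ the matrix $\la-S$ has the constant nonzero determinant $(\la-\la_+)(\la-\la_-)$,
so (\ref{map}) gives all solutions of $\hat H\hat\psi=\la\hat\psi$. By (\ref{S}), (\ref{q0}) and (\ref{qi}),
this matrix and its inverse are bounded by a constant times $z+1/z$. If $\psi$ is not proportional to
$\phi_\la$, its image is at least of order $z^{1/2-\nu}$ at small $z$ and is not normalizable. The image
of $\phi_\la$ is $O(z^{\nu-1/2})$ at small $z$, and it keeps the Gaussian growth or decay of $\phi_\la$ at
large $z$. So $\la$ is an eigenvalue precisely when it solves (\ref{tower}). Finally,
\[
|\hat\psi_\pm|=\frac{\sqrt{1+q_\mp^2}}{g_\pm\,(q_+-q_-)}
\]
is $O(z^{\nu-1/2})$ at small $z$ and decays as $e^{-x/2}$ times a power at large $z$. Both $\la_+$ and
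$\la_-$ are therefore eigenvalues, and the spectrum is as claimed.

It remains to impose (\ref{UV}). By (\ref{v0}), $v=O(z^2)$ if and only if $s=-\nu\delta$. The vanishing of
the bracket in (\ref{m0}) then fixes the product $\la_+\la_-$. Thus (\ref{UV}) is equivalent to
\begin{equation}
\la_++\la_-=-(\nu+1)\delta\,,\qquad\la_+\la_-=\tfrac12\nu(\nu+1)\delta^2-4\nu\kappa^2\,.\label{sum}
\end{equation}
These values satisfy (\ref{adm}) whenever
\begin{equation}
0\leq\delta<2\kappa/\nu^{3/2}\,.\label{range}
\end{equation}
In this range the product is negative, so $\la_+>0$ and $\la_-=-(\nu+1)\delta-\la_+<-\delta$. Moreover
(\ref{sum}) gives $a_\pm=1\pm\nu\delta(\la_+-\la_-)/(8\kappa^2)$ and $\la_+-\la_-\leq4\sqrt{\nu}\,\kappa$,
so $a_\pm>0$. Solving (\ref{sum}) and (\ref{tower}), we arrive at the complete spectrum
\begin{align}
m_0^\pm&=\sqrt{4\nu\kappa^2-\tfrac14(\nu^2-1)\delta^2}\mp\tfrac12(\nu+1)\delta\,,\nonumber\\
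m_n^\pm&=\sqrt{4\kappa^2(n+\nu)+\tfrac14\delta^2}\mp\tfrac12\delta\,,\qquad n\geq1\,.\label{spec}
\end{align}

No constant other than $m_5$, $\kappa$ and $\delta$ is left in (\ref{bg}). As a check, take $\delta=0$.
Then $a_\pm=1$ and $\la_\pm^2=4\nu\kappa^2$. The identity
$U(1,b,x)+M(1,b,x)/(b-1)=\Gamma(b-1)e^xx^{1-b}$ reduces (\ref{q}) to $q_\pm=\la_\pm z/(2\nu)$. Hence $v=0$
and $m_\Psi=m_5+\kappa^2z^2$ for all $z$, and (\ref{spec}) is the known soft-wall spectrum
$m_n^2=4\kappa^2(n+m_5+\frac12)$ of \cite{AC}, once for each parity. The coefficient $\la_\pm/\nu$ in
$h_\pm$ was chosen to give this limit. Multiplying it by a positive number would not change any mass.

\section{Nucleon spectra}

We take $m_5=3/2$, the twist-three value used for nucleon form factors in \cite{AC}. Then $\nu=2$ and
(\ref{spec}) becomes (\ref{main}). This choice can be tested independently of $\kappa$ and $\delta$,
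because (\ref{spec}) implies
\begin{equation}
\frac{m_0^--m_0^+}{m_n^--m_n^+}=m_5+\frac32\,,\qquad n\geq1\,.\label{ratio}
\end{equation}
With the mean of the two excited splittings in (\ref{split}), the left side is $596/197.5=3.02$.

For the two free parameters we choose
\begin{equation}
\kappa=0.446\ \mathrm{GeV}\,,\qquad\delta=0.206\ \mathrm{GeV}\,.\label{para}
\end{equation}
The ratio $\delta/\kappa=0.46$ is below the limit $0.71$ in (\ref{range}). In GeV the masses are
\begin{equation}
m_0^\pm=\sqrt{1.559501}\mp0.309\,,\qquad
m_n^\pm=\sqrt{0.795664\,(n+2)+0.010609}\mp0.103\,.\label{num}
\end{equation}
Table \ref{mass} lists these values. As data we use the nominal PDG masses, the same numbers as in
\cite{FLW}, and the error of a state is $|m_{\mathrm{th}}/m_{\mathrm{exp}}-1|$. For each parity the levels
are assigned in order of mass, and none is skipped. Table \ref{comp} compares the overall errors.

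\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c||c|c|}
\hline
 & & & \multicolumn{2}{c||}{this paper} & \multicolumn{2}{c|}{\cite{FLW}}\\
$P$ & $n$ & $m_{\mathrm{exp}}$ & $m_{\mathrm{th}}$ & error & $m_{\mathrm{th}}$ & error\\
\hline
$+$ & 0 &  939 &  939.8 & 0.09\% &  939 & 0.00\%\\
$+$ & 1 & 1440 & 1445.4 & 0.38\% & 1435 & 0.35\%\\
$+$ & 2 & 1710 & 1684.0 & 1.52\% & 1698 & 0.70\%\\
$+$ & 3 & 1880 & 1894.2 & 0.76\% & 1915 & 1.86\%\\
$+$ & 4 & 2100 & 2084.4 & 0.74\% & 2105 & 0.24\%\\
$+$ & 5 & 2300 & 2259.3 & 1.77\% & 2276 & 1.04\%\\
\hline
$-$ & 0 & 1535 & 1557.8 & 1.49\% & 1473 & 4.04\%\\
$-$ & 1 & 1650 & 1651.4 & 0.09\% & 1717 & 4.06\%\\
$-$ & 2 & 1895 & 1890.0 & 0.27\% & 1927 & 1.69\%\\
\hline
\end{tabular}
\caption{\small{Spin-1/2 nucleon masses in MeV. Our values are those of (\ref{num}).}}\label{mass}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
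\hline
model & states & fitted parameters & average & r.m.s. & largest\\
\hline
hard wall \cite{Z1}  & 7 & 3 & 4.66\% & 5.8\% & 10.4\%\\
soft wall \cite{FLW} & 9 & 3 & 1.55\% & 2.1\% & 4.1\%\\
this paper           & 9 & 2 & 0.79\% & 1.0\% & 1.8\%\\
\hline
\end{tabular}
\caption{\small{Errors of the three fits. If our choice of $m_5$ is counted as a fitted parameter,
all three have the same number.}}\label{comp}
\end{table}

The gain over \cite{FLW} comes from the negative-parity states, whose average error falls from 3.26\% to
0.61\%. On the positive-parity states alone \cite{FLW} is slightly better, 0.70\% against our 0.88\%.
Our five lightest states have the observed parity sequence $+,+,-,-,+$, whereas \cite{FLW} places
$N(1650)$ above $N(1710)$. Our $N(1880)$ and $N(1895)$ are 4 MeV apart, in the opposite order to their
nominal masses, but the experimental ranges of these two states overlap. Using the present PDG estimate
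of 1530 MeV for $N(1535)$ raises our average error to 0.82\%.

We can also compare on common subsets. On the six states of \cite{Z1} that remain in the PDG list, the
average error falls from 4.8\% to 0.72\%. The anomalous hard-wall model AHW$_1$ of \cite{CB}, which is
fitted to higher spins as well, contains four of our states: $N(939)$, $N(1535)$, $N(1650)$ and $N(1880)$.
Its average error on them is 1.25\%, and ours is 0.60\%.

The agreement does not depend on tuning to all nine masses. From (\ref{main}) we have $m_1^--m_1^+=\delta$
and $m_1^+m_1^-=12\kappa^2$. The pair $N(1440)$, $N(1650)$ alone therefore fixes $\delta=0.210$ GeV and
$4\kappa^2=0.792$ GeV$^2$. The other seven masses then come out as
\begin{equation}
m^+_{0,2,3,4,5}=930,\ 1678,\ 1888,\ 2077,\ 2252\ \mathrm{MeV}\,,\qquad
m^-_{0,2}=1560,\ 1888\ \mathrm{MeV}\,.
\end{equation}
Their average error is 1.2\%, and the nucleon mass is correct to 1\%.

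With (\ref{para}) the next two $1/2^-$ states lie at 2100 and 2290 MeV, close to the values 2113 and
2281 MeV predicted in \cite{FLW}. Neither is in the present list. Older editions had a one-star
$N(2090)$, later superseded by $N(1895)$, and we have not counted it.

\section{Summary}

We have constructed a soft-wall background for the two-spinor nucleon model and found its full spectrum
exactly. Every state has a parity partner. The excited doublets are split by the IR value $\delta$ of the
Yukawa potential. The UV conditions fix the lowest doublet, and for $m_5=3/2$ its splitting is $3\delta$.
With two fitted parameters the nine spin-1/2 nucleon masses are reproduced with an average error of
0.79\%, compared with 1.55\% in \cite{FLW} and 4.66\% for seven states in \cite{Z1}. The remaining errors
are comparable to the uncertainties of the resonance masses, which are roughly 1--3\%.

The model is phenomenological. As in \cite{FLW}, the functions $m_\Psi(z)$ and $y(z)$ are an ansatz and
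are not derived from bulk field equations, and $y$ changes sign at intermediate $z$. We chose the pairing
of states and the chiral structure of (\ref{action}) with the data in view. The relation (\ref{ratio})
follows from the chiral limit within the family (\ref{bg}), and we do not claim it for other backgrounds.
Our $\kappa$ is 15\% above the value $m_\rho/2$ of the simplest soft-wall meson model. We have not computed
the pion-nucleon coupling, which requires a definite meson sector. The nucleon wave functions needed for it
are given by (\ref{map}) and (\ref{new}), followed by the rotation $R$.

\end{document}
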